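\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\gldim}{gl.dim}

\title{{\bf Koszul algebras whose global dimension is exponential in the number of generators}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
Over any field and for every $n\geq 2$ we construct a Koszul algebra with $n$ generators whose global dimension is finite and at least $2^{n/28}$. Thus the bound $\gldim A\leq\dim A_1$ conjectured by Polishchuk and Positselski cannot be replaced by any polynomial bound. For algebras whose dual has a Koszul filtration, a class containing our examples, we prove the upper bound $n^{3n^2}$.
\end{abstract}

\tableofcontents

\section{Introduction}

A graded algebra $A=K\oplus A_1\oplus A_2\oplus\dots$ over a field $K$, with finite dimensional components, is called Koszul if the trivial module $K$ has a linear free resolution \cite{Pr}. Such an algebra is quadratic, its quadratic dual $A^!$ is Koszul as well, and
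\begin{equation}\label{gldim}
\gldim A=\sup\{l;\ A^!_l\ne0\}.
\end{equation}
The basic example is the polynomial ring in $n$ variables, of global dimension $n$. Without the Koszul condition the number of generators gives no control of the global dimension: the enveloping algebras of graded nilpotent Lie algebras with two generators have arbitrarily large finite global dimension. Polishchuk and Positselski proved that Koszul algebras with $n$ generators have only finitely many Hilbert series \cite[Chapter 6]{PP}. The Hilbert series of a Koszul algebra determines that of its dual, so the number
$$g(n)=\max\{\gldim A;\ A\ \text{is Koszul},\ \dim A_1=n,\ \gldim A<\infty\}$$
is well defined. Their argument does not estimate it. They conjectured that $g(n)=n$ \cite[Chapter 7, Section 1, Conjecture 2]{PP}.

The conjectured inequality holds in the most familiar cases.

Let $A$ be defined by quadratic monomials. Then so is $A^!$. A nonzero word of length greater than $n$ in $A^!$ contains some letter twice, and by repeating a segment we get nonzero words of unbounded length. So a finite global dimension is at most $n$. The same follows for all algebras with a quadratic Gr\"obner basis, since they have the Hilbert series of quadratic monomial algebras.

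Let $A$ be the enveloping algebra of a graded Lie algebra. Then $A^!$ is a quotient of the exterior algebra in $n$ generators, and again $\gldim A\leq n$.

In general the conjecture is false. Iyudu and Shkarin \cite{IS} found a Koszul algebra with three generators and global dimension four. Tensor products then give $g(n)\geq\lfloor 4n/3\rfloor$, which is the best earlier lower bound known to us. This leaves two questions.
\begin{enumerate}
\item Is the conjecture true up to a constant factor?
\item Is a finite global dimension of a Koszul algebra at least bounded by a polynomial in the numbers of generators and relations?
\end{enumerate}
We show that both answers are negative. Over every field,
$$g(28k+7)\geq(2k+1)2^k-1\quad(k\geq1),\qquad g(n)\geq2^{n/28}\quad(n\geq2).$$
For example, there is a Koszul algebra with 287 generators whose global dimension is finite and at least 21503. The second question is covered because a quadratic algebra with $n$ generators has at most $n^2$ relations.

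We obtain $A^!$ as a subalgebra of the path algebra of a very large graph. Its generators are sums $\sum_uf(u)e_u$ of edges, where $f$ runs through a small space of functions. Generators of this shape are familiar from twisted coordinate rings \cite{ATV} and from the functional realizations of elliptic algebras \cite{Od}, \cite[Section 4]{OW}. Our graph is the configuration graph of a machine whose memory is a queue of length $m$. It has exponentially many vertices, while the number of generators is linear in $m$. The Koszul property is proved by means of a Koszul filtration. This method was introduced by Conca, Trung and Valla \cite{CTV} for coordinate rings of finite sets of points, and extended to noncommutative algebras by Piontkovski \cite{Pi}.

Section \ref{queue} attaches a Koszul algebra to every machine with a queue. In Section \ref{counter} we choose a machine which always stops but can run for an exponentially long time, and deduce the lower bounds. In Section \ref{upper} we prove that a finite global dimension is at most $n^{3n^2}$ whenever the dual algebra has a Koszul filtration. We obtain no upper bound for $g(n)$ itself. Some remaining questions are listed in the Conclusion, and the general facts that we use are gathered in the Appendix.

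\section{Construction of Koszul algebras from a queue}\label{queue}

\subsection{Notations}

Fix an integer $m\geq2$, a finite set $Q$ of states, a finite alphabet $\Gamma$ with $|\Gamma|\geq2$, and a set of instructions $T\subset Q\times\Gamma\times\Gamma\times Q$. An instruction $t=(q_t,a_t,b_t,q'_t)$ means: in the state $q_t$, read and remove the letter $a_t$ at the front of the queue, write $b_t$ at the back, and pass to the state $q'_t$.

Let $G$ be the directed graph with the set of vertices $Q\times\Gamma^m$ and the edges
$$e_{t,u}:\ (q_t;a_t,u_1,\dots,u_{m-1})\longrightarrow(q'_t;u_1,\dots,u_{m-1},b_t),\qquad t\in T,\ u\in\Gamma^{m-1}.$$
Its path algebra $KG$ is graded by length. Paths are written from left to right, and the product of two paths which cannot be concatenated is zero.

Let ${\cal F}$ be the space of functions $\Gamma^{m-1}\to K$ of the form $\varphi_1(u_1)+\dots+\varphi_{m-1}(u_{m-1})$. We denote by $B$ the subalgebra of $KG$ generated by $1$ and the elements
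$$x_t(f)=\sum_{u\in\Gamma^{m-1}}f(u)\,e_{t,u},\qquad t\in T,\ f\in{\cal F}.$$
It is a graded algebra with $B_0=K$ and
\begin{equation}\label{gen}
\dim B_1=|T|\dim{\cal F}=|T|\bigl(1+(m-1)(|\Gamma|-1)\bigr).
\end{equation}

\subsection{Functional description of the graded components}

For a word $w=t_1\dots t_l\in T^l$, $l\geq1$, let $X_w$ be the set of paths of length $l$ whose $i$-th edge has the form $e_{t_i,u}$ for each $i$. It is empty unless $q'_{t_i}=q_{t_{i+1}}$ for all $i<l$. If these equalities hold, we record a path by the initial content of the queue followed by the letters written. This identifies $X_w$ with the set of sequences $s\in\Gamma^{m+l}$ such that
$$s_i=a_{t_i},\qquad s_{m+i}=b_{t_i},\qquad i=1,\dots,l.$$
The $i$-th edge of the path $s$ is $e_{t_i,u}$ with $u=(s_{i+1},\dots,s_{i+m-1})$.

Suppose $X_w\ne\emptyset$. The coordinates $s_j$ with $l+1\leq j\leq m$ take arbitrary values independently of each other, and we call them free. All other coordinates are constant on $X_w$. In particular, $X_w$ is a single point if $l\geq m$.

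Let $P_r(X_w)$ be the linear span of the functions $X_w\to K$ which depend on at most $r$ coordinates. It is spanned by products of $r$ factors, each of which is either $1$ or the indicator of a condition $s_j=c$ with $s_j$ free. For empty $X_w$ this space is zero. We identify a function on $X_w$ with the linear combination of paths having its values as coefficients.

\medskip
{\bf Proposition 1.} For $l\geq1$ we have $B_l=\bigoplus_{w\in T^l}P_l(X_w)$. In particular, $B_l\ne0$ if and only if $G$ contains a path of length $l$.

\medskip
{\bf Proof.} The product $x_{t_1}(f_1)\cdots x_{t_l}(f_l)$ is the function
\begin{equation}\label{prod}
s\longmapsto\prod_{i=1}^lf_i(s_{i+1},\dots,s_{i+m-1})
\end{equation}
on $X_w$, and this function belongs to $P_l(X_w)$. If $l+1\leq j\leq m$ and $1\leq i\leq l$, then $i+1\leq j\leq i+m-1$. So every free coordinate is an argument of every factor in (\ref{prod}), and the products (\ref{prod}) span $P_l(X_w)$. The sum over $w$ is direct because the sets $X_w$ are disjoint. The last assertion holds because $P_l(X_w)$ contains the constants. $\square$

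\subsection{The Koszul property}

Call a subset of $\Gamma^{m-1}$ a tail if it has the form
\begin{equation}\label{tail}
\Gamma^{j-1}\times C\times\{v\},\qquad 1\leq j\leq m-1,\quad C\subset\Gamma,\quad v\in\Gamma^{m-1-j}.
\end{equation}
The empty set, the whole of $\Gamma^{m-1}$ and all one-point sets are tails. For a family of tails $Z=(Z_t)_{t\in T}$, let $I(Z)$ consist of those elements of $B_+=\bigoplus_{l\geq1}B_l$ in which every path beginning with an edge $e_{t,u}$, $t\in T$, $u\in Z_t$, has coefficient zero. This is a graded right ideal of $B$. By Proposition 1 it is the direct sum of its intersections with the spaces $P_l(X_w)$.

\medskip
{\bf Proposition 2.} The ideals $I(Z)$ form a Koszul filtration of $B$. In particular, $B$ is a Koszul algebra.

\medskip
{\bf Proof.} The definition of a Koszul filtration is recalled in the Appendix. We have $I(Z)=0$ if all $Z_t$ equal $\Gamma^{m-1}$, and $I(Z)=B_+$ if all $Z_t$ are empty.

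Suppose that $Z_t\ne\Gamma^{m-1}$ for some $t$, and fix this $t$. We can write $Z_t$ in the form (\ref{tail}) in such a way that
\begin{equation}\label{choice}
C\ne\Gamma,\qquad\text{and}\qquad C\ne\emptyset\ \text{ if }\ j\geq2.
\end{equation}
Indeed, if $Z_t$ is empty, take $j=1$, $C=\emptyset$ and any $v$. If $Z_t$ is written with $C=\Gamma$, then $j<m-1$, and we rewrite it with $j+1$ in place of $j$ and a one-element set in place of $C$.

Choose $c\in\Gamma\setminus C$ and put $D=\Gamma^{j-1}\times\{c\}\times\{v\}$. Let $Z'$ be the family obtained from $Z$ by replacing $Z_t$ with the tail $Z_t\cup D$. Let $\delta\in{\cal F}$ be the indicator of the condition $u_j=c$, and let $x=x_t(\delta)$. Since $\delta=0$ on $Z_t$ and $\delta=1$ on $D$, we have $x\in I(Z)\setminus I(Z')$. We will prove that
\begin{equation}\label{step}
I(Z)=I(Z')+xB
\end{equation}
and that, for some family of tails $Z''$,
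\begin{equation}\label{colon}
\{y\in B;\ xy\in I(Z')\}=I(Z'').
\end{equation}
This suffices, because (\ref{step}) and descending induction on $\sum_t|Z_t|$ also show that each $I(Z)$ is generated in degree one.

\smallskip
{\em Proof of (\ref{step}).} The right side is contained in the left side. Conversely, let $F\in I(Z)\cap P_l(X_w)$. If $w$ does not begin with $t$, then $F\in I(Z')$. Assume that it does. The first edge of a path $s\in X_w$ is $e_{t,u}$ with $u=(s_2,\dots,s_m)$, so $u_j=s_{j+1}$. Let $X^Z$ and $X^D$ be the subsets of $X_w$ on which $u\in Z_t$ and $u\in D$ respectively. We know that $F=0$ on $X^Z$. We claim that $F$ agrees on $X^D$ with some $h\in P_{l-1}(X_w)$.

\smallskip\noindent
{\bf Case 1.} The set $X^D$ has at most one point. Then we take a constant for $h$.

\smallskip\noindent
{\bf Case 2.} The set $X^D$ has two different points. They differ in a free coordinate $s_i$. The coordinates $s_{j+1},\dots,s_m$ are constant on $X^D$, so $l+1\leq i\leq j$. It follows that $s_{j+1}$ is a free coordinate of $X_w$ and that $j\geq2$. By (\ref{choice}) there exists $c_0\in C$. For $s\in X^D$ let $s^0$ be obtained from $s$ by changing $s_{j+1}$ from $c$ to $c_0$. Then $s^0\in X^Z$, and therefore
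$$F(s)=F(s)-F(s^0),\qquad s\in X^D.$$
Write $F$ as a sum of functions of at most $l$ coordinates each. The summands which do not involve $s_{j+1}$ cancel in this difference. Each remaining summand contributes a function of at most $l-1$ other coordinates. This proves the claim.

\smallskip
Now write $h$ as a linear combination of products of $l-1$ factors, each equal to $1$ or to an indicator of a value of a free coordinate. Taking these factors for $f_2,\dots,f_l$ and $f_1=\delta$ in (\ref{prod}), we see that $\delta h\in xB$. The function $F-\delta h$ vanishes on $X^Z\cup X^D$, so it lies in $I(Z')$. This proves (\ref{step}).

\smallskip
{\em Proof of (\ref{colon}).} The left side is graded. It has no component of degree zero, since $x\notin I(Z')$. Let $y\in B_+$. All paths occurring in $xy$ have the form $e_{t,u}\gamma$, and the coefficient of such a path is $\delta(u)$ times the coefficient of $\gamma$ in $y$. So $xy\in I(Z')$ if and only if every path starting at a vertex of $\{q'_t\}\times D\times\{b_t\}$ has coefficient zero in $y$. This is (\ref{colon}) with
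$$Z''_\tau=\{u\in\Gamma^{m-1};\ (q_\tau;a_\tau,u)\in\{q'_t\}\times D\times\{b_t\}\},\qquad\tau\in T.$$
If this set is not empty, it equals $\Gamma^{j-2}\times\{(c,v,b_t)\}$ for $j\geq2$ and $\{(v,b_t)\}$ for $j=1$. In all cases it is a tail. $\square$

\medskip
{\bf Remark 1.} The dual algebra $A=B^!$ has the following presentation. Fix a letter $0\in\Gamma$. The constant $1$ and the indicators of the conditions $u_j=c$, $c\ne0$, form a basis of ${\cal F}$. Let $y_t$, $y_{t,j,c}$ be the corresponding dual basis of $A_1=B_1^*$, and put $y_{t,j,0}=0$. The coefficient of an edge $e=e_{t,u}$ is the linear form
$$p_e=y_t+\sum_{j=1}^{m-1}y_{t,j,u_j}$$
on $B_1$. The kernel of the product $B_1\otimes B_1\to KG$ is cut out by the coefficients of the paths of length two. So the relations of $A$ are $p_ep_{e'}=0$, one for each path $ee'$ in $G$.

\section{Examples of exponential global dimension}\label{counter}

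We need a graph $G$ with a long path and with no cycles at all. We use a binary counter whose digits are separated by a symbol $*$. The length of the queue will be odd, which forces an end marker $**$ to be present.

Let $\Gamma=\{0,1,*\}$ and $Q=\{\alpha_0,\alpha_1,\beta_0,\beta_1\}$, where the subscript is the carry. Let $T$ consist of the following seven instructions:
\begin{align}
&(\alpha_c,d,d',\beta_{c'}),\qquad c,d,c',d'\in\{0,1\},\quad c+d=2c'+d',\label{add}\\
&(\beta_c,*,*,\alpha_c),\qquad c\in\{0,1\},\label{skip}\\
&(\alpha_0,*,*,\alpha_1).\label{reset}
\end{align}
Define the value of a word $d_0*d_1*\dots d_{r-1}*$, where $d_i\in\{0,1\}$ and $r\geq0$, to be $\sum_id_i2^i$. Suppose that the machine reads such a word of value $\nu$, starting in the state $\alpha_1$. By (\ref{add}) and (\ref{skip}) it writes a word of the same form and length, of some value $\nu'$, and arrives at a state $\alpha_c$, where
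\begin{equation}\label{plus}
\nu'+2^rc=\nu+1.
\end{equation}

{\bf Proposition 3.} Let $m=2k+1$, $k\geq1$. Then $G$ has no directed cycles, and it contains a path of length $(2k+1)2^k-1$.

\medskip
{\bf Proof.} Start in the state $\alpha_1$ with the queue $d_0*d_1*\dots d_{k-1}**$, and let $\nu=\sum_id_i2^i$. If $\nu<2^k-1$, then by (\ref{plus}) and (\ref{reset}) we reach in $m$ steps the vertex of the same form with $\nu+1$ in place of $\nu$. If $\nu=2^k-1$, we can still make $m-1$ steps. Starting from $\nu=0$ we obtain a path of length $m2^k-1$.

Suppose that $G$ has a cycle, and hence an infinite path. Let $s_i$ be the letter read at the $i$-th step, so that $s_{i+m}$ is the letter written at this step. An instruction writes $*$ exactly when it reads $*$. Hence $s_i=*$ if and only if $s_{i+m}=*$. After reading a digit the machine is in a state $\beta_c$, in which it can only read $*$. So two digits are never adjacent. Digits and stars cannot alternate forever, because $m$ is odd. Therefore $s_{i-1}=s_i=*$ for some $i\geq2$. Call such an index $i$ a marker. An index $i\geq2$ is a marker if and only if $i+m$ is a marker.

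After reading $*$ the machine is in a state $\alpha_c$. So the instruction used at a marker is (\ref{reset}): the state is $\alpha_0$ just before it and $\alpha_1$ just after it. Let $i<i'$ be consecutive markers. The word $s_{i+1}\dots s_{i'-1}$ has the form $d_0*\dots d_{r-1}*$ with $r\geq0$. Let $\nu$ be its value. The machine enters this word in the state $\alpha_1$ and leaves it in the state $\alpha_0$. By (\ref{plus}) the word between the consecutive markers $i+m$ and $i'+m$ has the value $\nu+1$. Repeating the argument, we get words with $r$ digits and values $\nu+2,\nu+3,\dots$. This is impossible, since all these values are less than $2^r$. $\square$

\medskip
{\bf Proposition 4.} Let $K$ be any field. For every $k\geq1$ there is a Koszul algebra $A$ over $K$ such that
$$\dim A_1=28k+7,\qquad(2k+1)2^k-1\leq\gldim A<\infty.$$
For every $n\geq2$ there is a Koszul algebra over $K$ with $n$ generators whose global dimension is finite and at least $2^{n/28}$.

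\medskip
{\bf Proof.} Take the algebra $B$ associated with the instructions (\ref{add})--(\ref{reset}) and $m=2k+1$, and let $A=B^!$. By Proposition 2 the algebra $B$ is Koszul, so $A$ is Koszul and $A^!=B$. Formula (\ref{gen}) gives $\dim A_1=7(1+4k)$. By (\ref{gldim}) and Proposition 1, the global dimension of $A$ is the supremum of the lengths of paths in the finite graph $G$. The first assertion now follows from Proposition 3.

For $2\leq n\leq34$ the polynomial ring satisfies the second assertion. For $n\geq35$ write $n=28k+7+r$ with $k\geq1$ and $0\leq r\leq27$, and take the tensor product of $A$ with a polynomial ring in $r$ variables. It is a Koszul algebra with $n$ generators. Its global dimension is finite and at least
$$(2k+1)2^k-1\geq\tfrac52\cdot2^k>2^{k+34/28}\geq2^{n/28}.\qquad\square$$

{\bf Remark 2.} If $2l\geq m$, then $X_w$ has at most $l$ free coordinates, and $P_l(X_w)$ is the space of all functions on $X_w$. In this range $\dim\Ext^l_A(K,K)$ is therefore exactly the number of paths of length $l$ in $G$.

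\section{An upper bound for algebras with a Koszul filtration}\label{upper}

Piontkovski \cite{Pi} proved that an algebra with a Koszul filtration has a rational Hilbert series. The next statement is a quantitative version of this fact for finite dimensional algebras. The first part of its proof is the deformation argument of \cite[Chapter 6]{PP}, applied to ideals.

\medskip
{\bf Proposition 5.} Let $A$ be a Koszul algebra of finite global dimension with $n\geq2$ generators. If $A^!$ has a Koszul filtration, then $\gldim A\leq n^{3n^2}$.

\medskip
{\bf Proof.} In this proof $B$ denotes $A^!$, and ${\cal I}$ is a Koszul filtration of $B$. Extending scalars, we may assume that $K$ is algebraically closed.

For a subspace $U\subset B_1$ put $W_0=K$, $W_1=U$, and define recursively
$$W_i=\ker\,(W_{i-1}\otimes B_1\to W_{i-2}\otimes B_2),\qquad i\geq2.$$
The inclusions $W_i\subset W_{i-1}\otimes B_1$ make $W_\bullet\otimes B$ a complex of free right $B$-modules. Call $U$ linear if the right ideal $UB$ has a linear resolution. In this case each syzygy module is generated by its component of lowest degree, so $W_\bullet\otimes B$ is the minimal free resolution of $B/UB$.

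Describe $U$ by $n$ vectors which span it, that is, by a point of the affine space $(B_1)^n$. Let $Y$ be an irreducible component of a locally closed subset on which $\dim U$ and $\dim UB_1$ take given values. Let $U_0$ be a linear subspace corresponding to a point of $Y$. We claim that for each $l$ the dimensions of $W_0,\dots,W_l$ and of $(UB)_l$ are constant near this point of $Y$.

For $l\leq2$ this holds by the choice of $Y$. Let $l\geq3$. By induction
$$W_{l-1}\otimes B_1\to W_{l-2}\otimes B_2\to\dots\to W_0\otimes B_l$$
is a complex of vector bundles on a neighbourhood of the point. It has at least three terms, and at $U_0$ it is exact in all inner terms. Near $U_0$ the rank of a differential cannot decrease, while the sum of two consecutive ranks cannot exceed the rank of the term between them. So all the ranks are constant near $U_0$. The kernel of the first differential is $W_l$ and the image of the last one is $(UB)_l$, which proves the claim.

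Any two nonempty open subsets of $Y$ meet. Therefore the ideals $UB$ have the same Hilbert series for all linear $U$ coming from $Y$. The locally closed subsets considered above are open in closed sets defined by minors of degree at most $n^2$ in $n^2$ variables. By the B\'ezout inequality each of them has at most $(n^2)^{n^2}$ irreducible components. Every ideal in ${\cal I}$ has a linear resolution, so the number $N$ of different Hilbert series of ideals in ${\cal I}$ satisfies
$$N\leq(n+1)(n^2+1)n^{2n^2}\leq n^{3n^2}.$$

Let $I\in{\cal I}$ and $r=\dim I_1$. Applying the definition of a Koszul filtration $r$ times, we find $J_1,\dots,J_r\in{\cal I}$ such that
$$H_I(z)=z\sum_{i=1}^r\bigl(H_B(z)-H_{J_i}(z)\bigr)=z\sum_{i=1}^r\bigl(1+H_{B_+}(z)-H_{J_i}(z)\bigr),$$
where $H$ denotes the Hilbert series. So the column $h$ formed by our $N$ series satisfies $h=z(\rho+Mh)$ for a constant column $\rho$ and a constant $N\times N$ matrix $M$. The coefficient of $z^l$ in $h$ is $M^{l-1}\rho$. It vanishes for large $l$, because $B$ is finite dimensional. Hence $M^N\rho=0$. One of the entries of $h$ is $H_{B_+}$, so $B_l=0$ for $l>N$. It remains to use (\ref{gldim}). $\square$

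\section{Conclusion}

A finite global dimension of a Koszul algebra can be exponential in the number of generators. Among algebras with $n\geq2$ generators whose duals have a Koszul filtration, it is at most exponential in a power of $n$. The following questions are not answered here.
\begin{itemize}
\item Find an explicit upper bound for $g(n)$ without assuming the existence of a Koszul filtration. Is $g(n)$ bounded by a computable function?
\item Can the bound $n^{3n^2}$ of Proposition 5 be replaced by $2^{Cn}$ for a constant $C$?
\item Does the inequality $\gldim A\leq\dim A_1$ hold for Koszul algebras of finite global dimension which are domains, or have polynomial growth, or satisfy the Artin--Schelter Gorenstein condition?
\end{itemize}

\section*{Appendix: Koszul algebras and Koszul filtrations}
\addcontentsline{toc}{section}{Appendix: Koszul algebras and Koszul filtrations}

The following standard facts can be found in \cite[Chapters 1--3]{PP}. Let $B=K\oplus B_1\oplus\dots$ be a graded algebra with finite dimensional components. Its global dimension equals the projective dimension of $K$. It is Koszul if and only if $\Tor_i^B(K,K)$ is concentrated in degree $i$ for all $i$. In this case $B=T(B_1)/(R)$ with $R\subset B_1\otimes B_1$, where $T(\cdot)$ is the tensor algebra. The algebra $A=B^!=T(B_1^*)/(R^\perp)$ is then Koszul, $A^!=B$, and $\dim\Ext^i_A(K,K)=\dim B_i$. This gives (\ref{gldim}). A tensor product of Koszul algebras is Koszul, and its global dimension is the sum of those of the factors.

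A Koszul filtration of $B$ \cite{CTV,Pi} is a set ${\cal I}$ of right ideals, each generated by a subspace of $B_1$, with two properties. First, ${\cal I}$ contains $0$ and $B_+$. Second, every nonzero $I\in{\cal I}$ can be written as $I=I'+xB$, where $I'\in{\cal I}$, $x\in B_1\setminus I'$, and the ideal $J=\{y\in B;\ xy\in I'\}$ belongs to ${\cal I}$.

Every $I\in{\cal I}$ has a linear resolution, that is, $\Tor_i^B(I,K)$ is concentrated in degree $i+1$. To see this, use induction on $i$ and, for fixed $i$, on $\dim I_1$. There is an exact sequence
$$0\to I'\to I\to(B/J)(-1)\to0.$$
We have $\Tor_0^B(B/J,K)=K$. Since $J\subset B_+$, we also have $\Tor_i^B(B/J,K)=\Tor_{i-1}^B(J,K)$ for $i\geq1$, and by induction this space is concentrated in degree $i$. The long exact sequence completes the induction step. Taking $I=B_+$, we see that $B$ is Koszul.

The B\'ezout inequality is used in the following form \cite{He}. Over an algebraically closed field, the common zero set of any family of polynomials of degree at most $d$ in $s$ variables, $d\geq1$, has at most $d^s$ irreducible components.

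\begin{thebibliography}{99}
\addcontentsline{toc}{section}{References}

\bibitem{ATV} M. Artin, J. Tate, M. Van den Bergh, Some algebras associated to automorphisms of elliptic curves, The Grothendieck Festschrift, Vol. I, Birkh\"auser, 1990, 33--85.

\bibitem{CTV} A. Conca, N. V. Trung, G. Valla, Koszul property for points in projective spaces, Math. Scand. 89 (2001), 201--216.

\bibitem{He} J. Heintz, Definability and fast quantifier elimination in algebraically closed fields, Theoret. Comput. Sci. 24 (1983), 239--277.

\bibitem{IS} N. Iyudu, S. Shkarin, Two problems from the Polishchuk and Positselski book on Quadratic algebras, preprint, 2016.

\bibitem{Od} A. V. Odesskii, Elliptic algebras, Russian Math. Surveys 57 (2002), 1127--1162.

\bibitem{OW} A. Odesskii, T. Wolf, Compatible quadratic Poisson brackets related to a family of elliptic curves, J. Geom. Phys. 63 (2013), 107--117.

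\bibitem{Pi} D. I. Piontkovski, Koszul algebras and their ideals, Funct. Anal. Appl. 39 (2005), 120--130.

\bibitem{PP} A. Polishchuk, L. Positselski, Quadratic Algebras, University Lecture Series 37, Amer. Math. Soc., 2005.

\bibitem{Pr} S. Priddy, Koszul resolutions, Trans. Amer. Math. Soc. 152 (1970), 39--60.

\end{thebibliography}

\end{document}
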